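# Partial equivalence of statistical ensembles for interactions of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casetti and Kastner showed for two mean-field models that a whole interval of temperatures can correspond to a single energy. We determine when this form of partial equivalence occurs in two general classes: classical spin systems whose potential has a bounded Hessian, and quantum spin systems with few-body interactions of bounded strength. No assumption is made on range, geometry or symmetry. Partial equivalence of this form occurs if and only if the energy variance at infinite temperature is subextensive, so it requires long-range interactions. It can occur only at the infinite-temperature energy, and the microcanonical entropy has no concave kink anywhere else. This settles, for both classes, two questions left open by Casetti and Kastner. The results follow from a lower bound on the specific heat that is uniform in the system size. For the classical systems we also locate the nonanalyticity of the entropy that is created by a kinetic energy term.

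## 1. Introduction

The microcanonical and the canonical ensemble are fully equivalent when energies and temperatures correspond one to one. At a discontinuous phase transition this correspondence fails because many energies belong to one temperature [2]. The opposite failure, in which many temperatures belong to one energy, is less well understood. It appears as an affine piece of the free energy, on which the specific heat vanishes.

Casetti and Kastner [1] distinguished two ways in which such a piece could arise. In their case (d), a concave entropy has a cusp. In their case (e), the entropy reaches its maximum with a positive slope. They found case (e) in the mean-field $XY$ and spherical models. For these two models they showed that a kinetic energy term restores full equivalence and makes the entropy nonanalytic. They asked for a precise statement and a proof that case (d) is impossible, and they asked whether case (e) requires long-range interactions.

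Several results bear on these questions. Griffiths and Ruelle [3] proved strict convexity of the pressure for translation-invariant summable lattice interactions. Ji and Wang [4] recently obtained a volume-independent quantitative version for finite-range quantum systems. These theorems exclude every affine piece, so their conclusions are false for the models of [1]. For mean-field systems described by a smooth Landau function, the singularities of the entropy were discussed by Leyvraz and Ruffo [5], and the generic ones were classified by Bouchet and Barré [6].

Closest to our results is work in statistics. Chatterjee [7] showed that the temperature of an Ising model whose coupling matrix has bounded norm can be estimated from one sample whenever the free energy is nontrivial; see [8] for many-spin Ising interactions. Basak and Mukherjee [9] showed that $\sum_{ij}J_{ij}^2=o(N)$ makes mean-field theory exact for Ising and Potts models.

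Here we answer both questions for general smooth classical potentials and for noncommuting few-body Hamiltonians of any range. We obtain a necessary and sufficient condition for case (e), a sharp lower bound on the length of the affine piece, and a proof that case (d) cannot occur. The last result does not require the entropy to be concave.

Section 2 introduces the models and the thermodynamic functions. The conditions for partial equivalence are derived in section 3. Section 4 applies them and shows that the classical results are sharp in two respects. Kinetic energy is added in section 5, and section 6 contains a discussion. The finite-size bounds on which these results rest are proved in appendix A for classical spins and in appendix B for quantum spins.

## 2. Models and thermodynamic functions

### 2.1. Two classes of spin systems

We consider a sequence of energies $V=V_N$ from one of the following classes.

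**Class C.** The configuration space $\Gamma_N$ is either $M^N$, with $M$ a compact connected Riemannian manifold without boundary, or the sphere of radius $\sqrt N$ in $\mathbb R^N$. The potential $V$ is smooth, and the operator norm of its Riemannian Hessian satisfies
$$\|\mathrm{Hess}\,V\|\le K \tag{1}$$
everywhere, with $K$ independent of $N$. We write $\langle\cdot\rangle_0$ for the average over the normalized volume.

Put $d=\dim M$, or $d=1$ for the sphere. There are constants $R\ge0$ and $L,\kappa>0$, independent of $N$, such that $\mathrm{Ric}\le R$, $\mathrm{diam}\,\Gamma_N\le L\sqrt N$, and every smooth positive probability density $w$ satisfies the logarithmic Sobolev inequality
$$\langle w\ln w\rangle_0\le\frac1{2\kappa}\left\langle\frac{|\nabla w|^2}{w}\right\rangle_0 . \tag{2}$$
For $M^N$ this follows from the inequality on $M$ by tensorization. For the sphere any $\kappa<1$ is admissible once $N$ is large, which we assume [11]. Since $V$ has a critical point, (1) gives $|\nabla V|\le KL\sqrt N$.

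**Class Q.** Each of $N$ sites carries the Hilbert space $\mathbb C^q$, and
$$V=\sum_{1\le|X|\le k}h_X,\qquad \max_i\sum_{X\ni i}\|h_X\|\le g, \tag{3}$$
where $h_X$ is Hermitian and acts on the set of sites $X$. The parameters $q,k,g$ do not depend on $N$. Now $\langle\cdot\rangle_0$ is the normalized trace. Diagonal operators $h_X$ give classical discrete models, such as the Ising, Potts and Blume–Emery–Griffiths models.

Both classes contain short-range models, long-range models with Kac normalization, and mixtures of the two. Both models of [1] belong to class C. We subtract a constant so that $\langle V\rangle_0=0$. In class Q this is done by making each $h_X$ traceless, which at most doubles $g$. Then $V/N$ is bounded uniformly in $N$.

### 2.2. Thermodynamic functions

Let $\langle\cdot\rangle_\beta$ be the canonical average at inverse temperature $\beta\ge0$. We define
$$\varphi_N(\beta)=-\frac1N\ln\langle e^{-\beta V}\rangle_0,\qquad \sigma_N=-\varphi_N'',\qquad D_N=\varphi_N-\beta\varphi_N'. \tag{4}$$
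Thus $N\sigma_N(\beta)$ is the canonical variance of $V$, and $\beta^2\sigma_N$ is the specific heat. The quantity $ND_N\ge0$ is the relative entropy of the Gibbs state with respect to the infinite-temperature state. The function $\varphi_N$ is concave and nonincreasing, with $\varphi_N(0)=\varphi_N'(0)=0$, and
$$-\varphi_N(\beta)=\beta\int_0^\beta\frac{D_N(b)}{b^2}\,db. \tag{5}$$

We assume that the distribution of $V/N$ under $\langle\cdot\rangle_0$ obeys a large deviation principle with rate function $-s_{\rm c}$. This is always true along a subsequence [12], so it is no restriction. The configurational entropy $s_{\rm c}$ has maximum $0$ and equals $-\infty$ outside a bounded interval. By Varadhan's lemma, for continuous $f$,
$$\lim_{N\to\infty}\frac1N\ln\langle e^{-Nf(V/N)}\rangle_0=\max_v\,[s_{\rm c}(v)-f(v)]. \tag{6}$$
In particular, $\varphi_N(\beta)$ converges to $\varphi_{\rm c}(\beta)=\min_v[\beta v-s_{\rm c}(v)]$.

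### 2.3. Plateaus and kinks

Set
$$\beta_{\min}=\sup\{\beta\ge0:\varphi_{\rm c}(\beta)=0\}=\inf_{v<0}\frac{s_{\rm c}(v)}{v}. \tag{7}$$
If $\beta_{\min}>0$, all inverse temperatures below $\beta_{\min}$ give the energy $v=0$, and we speak of a *plateau*. For concave $s_{\rm c}$ and $0<\beta_{\min}<\infty$, this is case (e) of [1]. If $\beta_{\min}=\infty$, the potential does not affect the free energy at any positive temperature.

We say that $s_{\rm c}$ has a *concave kink* at $v_{\rm c}$ if $s_{\rm c}(v_{\rm c})$ is finite and there are $\delta>0$ and real numbers $\beta_1<\beta_2$ such that
$$s_{\rm c}(v)\le s_{\rm c}(v_{\rm c})+\beta(v-v_{\rm c})\qquad\text{for }|v-v_{\rm c}|<\delta,\quad \beta_1\le\beta\le\beta_2. \tag{8}$$
The cusp of case (d) is a concave kink. So is a finite slope at the ground-state energy, which is how the random energy model freezes. Since (8) is local, it also applies inside a region of nonequivalence.

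## 3. Conditions for partial equivalence

### 3.1. Bounds at finite size

**Theorem 1.** *Let $V$ belong to class C or Q, and let $B>0$. There are positive constants $c,p,C,\beta_0$, independent of $N$, such that*
$$\sigma_N(\beta)\ge c\,D_N(\beta)^p\qquad(0\le\beta\le B), \tag{9}$$
$$-\varphi_N(\beta)\ge c\,\beta^2\sigma_N(0)^2\qquad(0\le\beta\le B), \tag{10}$$
$$-\varphi_N(\beta)\le C\beta^2\qquad(\beta\ge0), \tag{11}$$
$$-\varphi_N(\beta)\le\frac{C\beta^2\sqrt{\sigma_N(0)}}{1-\beta/\beta_0}\qquad(0\le\beta<\beta_0). \tag{12}$$
*The constants depend only on the parameters of the class, and $c,p$ also on $B$. In class C one may take $p=2$ and $\beta_0=\kappa/K$.*

The proof is given in the appendices. Inequality (9) says that a system which has lost a finite amount of entropy per spin has a specific heat bounded away from zero. No decay of correlations is assumed, so this includes critical points and ordered phases.

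### 3.2. Existence and uniqueness of the plateau

**Theorem 2.** *In classes C and Q the following statements hold.*

*(i) The free energy $\varphi_{\rm c}$ is strongly concave on every compact subinterval of $(\beta_{\min},\infty)$. Hence every affine piece of $\varphi_{\rm c}$ is part of the plateau.*

*(ii) Either $\beta_{\min}=0$ and $\liminf\sigma_N(0)>0$, or $\beta_{\min}\ge\beta_0$ and $\sigma_N(0)\to0$. In particular,*
$$\beta_{\min}>0\iff\langle V^2\rangle_0=o(N). \tag{13}$$

*Proof.* Let $\beta>0$ and $a\ge0$. Concavity and $D_N\ge0$ give
$$\varphi_N(a)\le D_N(\beta)+a\varphi_N'(\beta)\le D_N(\beta)+a\varphi_N(\beta)/\beta.$$
The left side is at least $-Ca^2$ by (11). Optimizing over $a$ yields
$$D_N(\beta)\ge\frac{\varphi_N(\beta)^2}{4C\beta^2}.$$

Suppose $\beta_{\min}<\beta_1<\beta_2$. Then $\varphi_{\rm c}(\beta_1)<0$. Since $|\varphi_N|$ is nondecreasing, (9) gives $\sigma_N\ge c_1>0$ on $[\beta_1,\beta_2]$ for all large $N$. Thus $\varphi_N(\beta)+c_1\beta^2/2$ is concave on this interval, and so is its limit. This proves (i).

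If $\beta_{\min}>0$, then (10) gives $\sigma_N(0)\to0$. If $\liminf\sigma_N(0)=0$, then (12) gives $\varphi_{\rm c}=0$ on $[0,\beta_0)$. These two implications prove (ii). ∎

### 3.3. Absence of concave kinks

A kink inside a region of nonequivalence is invisible in $\varphi_{\rm c}$. It can be exposed by adding a term quadratic in the energy, as in the Gaussian ensemble [13]. Because we have not restricted the range of the interaction, the modified energy remains in our classes.

**Theorem 3.** *In classes C and Q, the entropy $s_{\rm c}$ has no concave kink at any $v_{\rm c}\ne0$, whether or not $s_{\rm c}$ is concave.*

*Proof.* Applying (11) to $V$ and to $-V$ gives $s_{\rm c}(v)\le\beta v+C\beta^2$ for all real $\beta$. Hence $s_{\rm c}(v)\le-v^2/(4C)$. So $s_{\rm c}$ vanishes only at $v=0$, and $V/N$ concentrates there under $\langle\cdot\rangle_0$.

Suppose that (8) holds. After replacing $V$ by $-V$ if necessary and shrinking the interval of slopes, we may assume $0<\beta_1<\beta_2$. Put
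$$f(v)=(v-v_{\rm c})+a(v-v_{\rm c})^2,\qquad W=Nf(V/N),$$
with $a>0$ so large that $\beta_1\delta(a\delta-1)>|s_{\rm c}(v_{\rm c})|$. For $\beta\in[\beta_1,\beta_2]$ we then have
$$s_{\rm c}(v)-\beta f(v)\le s_{\rm c}(v_{\rm c})\qquad\text{for all }v. \tag{14}$$
For $|v-v_{\rm c}|<\delta$ this follows from (8). For the other values of $v$ it follows from $s_{\rm c}\le0$ and $f(v)\ge\delta(a\delta-1)$. Equality holds at $v_{\rm c}$.

The energy $W$ belongs to the same class as $V$, with different parameters. In class C,
$$\mathrm{Hess}\,W=f'(V/N)\,\mathrm{Hess}\,V+\frac{2a}{N}\,dV\otimes dV$$
is bounded, because $|\nabla V|^2\le K^2L^2N$. In class Q,
$$\frac{V^2}{N}=\frac1{2N}\sum_{X,Y}(h_Xh_Y+h_Yh_X)$$
satisfies (3) with parameters $2k$ and $2g^2$.

We have $\langle W\rangle_0/N\to f(0)$. By (6), the free energy of $W-\langle W\rangle_0$ converges for every $\beta$. By (14), its limit on $[\beta_1,\beta_2]$ is the affine function $-s_{\rm c}(v_{\rm c})-\beta f(0)$. Theorem 2(i), applied to $W-\langle W\rangle_0$, forces this function to vanish identically. Thus $s_{\rm c}(v_{\rm c})=0$, and so $v_{\rm c}=0$. ∎

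The cusp of case (d) has a positive slope on both sides, so it is not at the maximum of the entropy. Case (d) is therefore impossible. More generally, if $s_{\rm c}$ has finite one-sided derivatives at $v\ne0$, then
$$s_{\rm c}'(v^-)\le s_{\rm c}'(v^+).$$
A positive microcanonical temperature can thus jump only downwards as the energy increases.

## 4. Systems with and without partial equivalence

### 4.1. Necessity of long-range interactions

Consider class Q, or class C on $M^N$. Let $E_i$ denote the infinite-temperature average over site $i$. The canonical decomposition of $V$ is
$$V=\sum_XV_X,\qquad V_X=\prod_{i\in X}(1-E_i)\prod_{j\notin X}E_j\,V.$$
Its terms are orthogonal, so $N\sigma_N(0)=\sum_X\langle V_X^2\rangle_0$. Call a sequence of families $\mathcal F_N$ *sparse* if, for some fixed $z$, each family contains at most $zN$ sets, each of at most $z$ sites. We write $\|\cdot\|$ for the supremum norm or the operator norm.

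**Corollary 4.** *If $\beta_{\min}>0$, then $\sum_{X\in\mathcal F_N}\|V_X\|=o(N)$ for every sparse $\mathcal F_N$.*

*Proof.* For every $\eta>0$ there is a constant $C_\eta$ such that
$$\|V_X\|\le\eta+C_\eta\langle V_X^2\rangle_0^{1/2}\qquad(|X|\le z).$$
In class Q this is the equivalence of norms in a fixed dimension. In class C, the potential has a critical point as a function of each single spin, so $|\nabla_iV|\le K\,\mathrm{diam}\,M$. The functions $V_X$ are therefore uniformly Lipschitz, and $|V_X|\ge\|V_X\|-\eta$ on a ball in $M^{|X|}$ whose volume is bounded below.

The Cauchy–Schwarz inequality now gives
$$\frac1N\sum_{X\in\mathcal F_N}\|V_X\|\le\eta z+C_\eta\sqrt{z\,\sigma_N(0)}.$$
Use (13), and let first $N\to\infty$ and then $\eta\to0$. ∎

Call $V$ *short-ranged* if for every $\eta>0$ there is a sparse $\mathcal F_N$ with $\|V-\sum_{X\in\mathcal F_N}V_X\|\le\eta N$. This includes few-body interactions on any graph of bounded degree, and translation-invariant summable few-body interactions. For such a system, a plateau forces $\|V\|=o(N)$, and hence $\beta_{\min}=\infty$. Case (e) therefore requires long-range interactions. Moreover, by the corollary, an extensive short-range component in the canonical decomposition is enough to destroy it.

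### 4.2. Pair interactions and external fields

For unit vectors $S_i\in\mathbb R^n$, let
$$V=-\sum_{i<j}J_{ij}\,S_i\cdot S_j-\sum_ih_i\cdot S_i,$$
with $\sum_j|J_{ij}|+|h_i|$ uniformly bounded. This is in class Q for $n=1$ and in class C for $n\ge2$. By (13), there is a plateau exactly when
$$\sum_{i<j}J_{ij}^2+\sum_i|h_i|^2=o(N). \tag{15}$$
The same criterion holds for the quantum Heisenberg model, with the $S_i$ replaced by vectors of Pauli matrices.

As an example, take the classical model in zero field on a periodic cubic lattice of dimension $d_{\rm lat}$, with
$$J_{ij}=r_{ij}^{-\alpha}/\mathcal N,\qquad \mathcal N=\sum_{j\ne i}r_{ij}^{-\alpha},\qquad\alpha\ge0.$$
Then $\mathcal N^{-2}\le\sum_jJ_{ij}^2\le\mathcal N^{-1}$. Nearly aligned configurations have extensive negative energy and at least exponentially small weight, so $\beta_{\min}<\infty$. Hence $0<\beta_{\min}<\infty$ exactly when $\mathcal N\to\infty$, that is, when $\alpha\le d_{\rm lat}$.

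It was observed in [1] that a magnetic field removes the plateau in the two models studied there. This is a general fact. If $V$ has a plateau and a centred perturbation $U$ in the same class satisfies $\liminf\langle U^2\rangle_0/N>0$, then $V+hU$ violates (13) for every $h\ne0$.

### 4.3. Sharpness

The bound $\beta_{\min}\ge\kappa/K$ cannot be improved. The mean-field spherical model has $V=-(e\cdot x)^2/2$, up to a constant, where $e$ is a unit vector. For a tangent vector $w$,
$$\mathrm{Hess}\,V(w,w)=-(e\cdot w)^2+\frac{(e\cdot x)^2}{N}|w|^2,$$
so $K=1$. Since $\kappa$ can be taken arbitrarily close to $1$, Theorem 2 gives $\beta_{\min}\ge1$. This is the exact value found in [1].

Nor can (1) be replaced by any bound that diverges with $N$. For $XY$ spins put $m=N^{-1}\sum_i\cos\vartheta_i$ and
$$V=Nu_{\eta_N}(m),\qquad u_\eta(m)=-m+\tfrac12\sqrt{(m-\tfrac12)^2+\eta^2},$$
where $\eta_N>0$ tends to zero. The potential is analytic, and its Hessian is bounded by $\frac32+\frac1{2\eta_N}$, which may diverge arbitrarily slowly.

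Up to a shift of the energy, $s_{\rm c}=s_1\circ u_0^{-1}$. Here $s_1(m)$ is the entropy at fixed $m$, which by Cramér's theorem is even, smooth and strictly concave on $(-1,1)$. The function $u_0^{-1}$ is convex, with slopes $-2$ and $-\frac23$. The composition is concave where $m\ge0$, because $s_1$ is nonincreasing there. It is also concave where $m\le\frac12$, because $u_0^{-1}$ is affine there. These ranges overlap, so $s_{\rm c}$ is concave.

At $m=\frac12$ the slope of $s_{\rm c}$ drops from $2\lambda$ to $2\lambda/3$, where $\lambda=-s_1'(\frac12)>0$. This model realizes case (d).

## 5. Role of the kinetic energy

For class C, consider $\mathcal H=\frac12|p|^2+V$ on the cotangent bundle of $\Gamma_N$. After integration over the momenta, the density of states is proportional to
$$\left\langle(N\varepsilon-V)_+^{\dim\Gamma_N/2-1}\right\rangle_0.$$
Varadhan's lemma gives, up to additive constants,
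$$s(\varepsilon)=\sup_{v<\varepsilon}\Big[s_{\rm c}(v)+\frac d2\ln(\varepsilon-v)\Big],\qquad\varphi(\beta)=\varphi_{\rm c}(\beta)+\frac d2\ln\beta. \tag{16}$$
The first formula is used for the $XY$ model in [1]. The resulting shift of nonanalyticities to higher energies was studied in [10]. Define
$$\varepsilon_*=\sup_{v<0}\frac{|v|}{e^{-2s_{\rm c}(v)/d}-1}, \tag{17}$$
where values of $v$ with $s_{\rm c}(v)=-\infty$ contribute zero.

**Theorem 5.** *Let $V$ belong to class C.*

*(i) With kinetic energy, no interval of temperatures corresponds to a single energy. The ensembles are fully equivalent if and only if $\varphi_{\rm c}$ is differentiable on $(0,\infty)$, which holds in particular when $s_{\rm c}$ is strictly concave.*

*(ii) For $\varepsilon>0$, the entropy equals the free value $\frac d2\ln\varepsilon$ if $\varepsilon\ge\varepsilon_*$, and exceeds it otherwise. The threshold $\varepsilon_*$ is finite if and only if $\langle V^2\rangle_0=o(N)$.*

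*(iii) If $0<\beta_{\min}<\infty$, then $0<\varepsilon_*\le d/(2\beta_{\min})$, and $s$ is nonanalytic at $\varepsilon_*$. If $s_{\rm c}$ is also concave, then $\varepsilon_*=d/(2\beta_{\min})$.*

*Proof.* The canonical energy $\varphi_{\rm c}'(\beta)+d/(2\beta)$ decreases strictly from $\infty$ to the lower edge of the domain of $s_{\rm c}$. It takes every intermediate value exactly when $\varphi_{\rm c}'$ has no jump. If $s_{\rm c}$ is strictly concave, the minimizer defining $\varphi_{\rm c}$ is unique, so there is no jump. This proves (i).

In (16), the value $v=0$ contributes $\frac d2\ln\varepsilon$, and positive $v$ contribute less. A negative $v$ contributes more precisely when $\varepsilon$ is smaller than the quotient in (17). This proves the first part of (ii).

If $\beta_{\min}>0$, then $-s_{\rm c}(v)\ge\beta_{\min}|v|$ for $v<0$. Together with $e^x-1\ge x$, this gives $\varepsilon_*\le d/(2\beta_{\min})$. Conversely, if some finite $\varepsilon>0$ satisfies $\varepsilon\ge\varepsilon_*$, then
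$$-s_{\rm c}(v)\ge\frac d2\ln(1+|v|/\varepsilon)\qquad(v<0).$$
The domain of $s_{\rm c}$ is bounded, so (7) gives $\beta_{\min}>0$. Now (13) completes (ii).

If $\beta_{\min}<\infty$, then $s_{\rm c}$ is finite at some $v<0$, so $\varepsilon_*>0$. The function $s(\varepsilon)-\frac d2\ln\varepsilon$ vanishes to the right of $\varepsilon_*$ and is positive to the left, so it is not analytic there. For concave $s_{\rm c}$ we have $s_{\rm c}(v)/v\to\beta_{\min}$ as $v\uparrow0$, and the quotient in (17) tends to $d/(2\beta_{\min})$. ∎

For the spherical model, $\beta_{\min}=1$ gives $\varepsilon_*=\frac12$. For the $XY$ model, $\beta_{\min}=2$ gives $\varepsilon_*=\frac14$, which becomes $\frac34$ when the subtracted mean energy is restored. Both values agree with [1].

## 6. Discussion and conclusions

For classical potentials with bounded Hessian, and for quantum few-body interactions of bounded strength, we have obtained the following picture.

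(i) The only energy that can correspond to an interval of temperatures is the infinite-temperature energy. The entropy has no concave kink elsewhere, even where the ensembles are nonequivalent.

(ii) The plateau exists exactly when $\langle V^2\rangle_0=o(N)$. It can therefore be detected without solving the model. It then extends at least to $\beta_0$, and it is incompatible with a nontrivial short-range interaction.

(iii) In the classical class, kinetic energy turns every plateau of finite length into a nonanalyticity of the entropy. It restores full equivalence unless the canonical ensemble has a discontinuous transition.

Singular potentials and hard constraints are outside our hypotheses. So are Ising and vector spin glasses with couplings of order $N^{-1/2}$, although spherical models with a coupling matrix of bounded norm are included. Chatterjee's theorem [7] does cover Ising spin glasses, which suggests that (3) could be weakened to a spectral condition. We have not proved this, and we do not claim that the exponents in Theorem 1 are optimal.

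## Appendix A. Finite-size bounds for classical spins

We prove Theorem 1 for class C, omitting the index $N$. Let
$$G(\beta)=\frac1N\langle|\nabla V|^2\rangle_\beta\le K^2L^2.$$

The operator $\mathcal L=\Delta-\beta\nabla V\cdot\nabla$ is symmetric with respect to the Gibbs measure. The observable $\mathcal LV$ has mean zero; this is the identity behind configurational temperatures [14]. Following the idea of [7], we bound its variance by integration by parts. We have
$$NG=-\big\langle(V-\langle V\rangle_\beta)\,\mathcal LV\big\rangle_\beta,$$
and the integrated Bochner formula [11] reads
$$\langle(\mathcal LV)^2\rangle_\beta=\big\langle\|\mathrm{Hess}\,V\|_{\rm HS}^2+(\mathrm{Ric}+\beta\,\mathrm{Hess}\,V)(\nabla V,\nabla V)\big\rangle_\beta.$$
The right side is at most $N[dK^2+(R+\beta K)G]$. By the Cauchy–Schwarz inequality,
$$\sigma(\beta)\ge\frac{G(\beta)^2}{dK^2+(R+\beta K)G(\beta)}. \tag{A.1}$$
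Since $G$ is bounded, $\sigma\ge cG^2$ on $[0,B]$.

Applying (2) to the Gibbs density gives
$$D(\beta)\le\frac{\beta^2}{2\kappa}G(\beta). \tag{A.2}$$
This proves (9) with $p=2$. Together with (5), it also proves (11).

By the theorem of Otto and Villani [15], (2) implies that the Gibbs measure and the uniform measure have a coupling with mean squared distance at most $2ND/\kappa$. The function $|\nabla V|$ is $K$-Lipschitz by (1). Minkowski's inequality for this coupling, followed by (A.2), yields
$$\big|\sqrt{G(\beta)}-\sqrt{G(0)}\big|\le K\sqrt{2D(\beta)/\kappa}\le\frac{\beta}{\beta_0}\sqrt{G(\beta)},\qquad\beta_0=\frac\kappa K. \tag{A.3}$$

Inequality (2) also implies the Poincaré inequality, which gives $\sigma(0)\le G(0)/\kappa$. Hence, by (A.3),
$$G(\beta)\ge\frac{\kappa\,\sigma(0)}{(1+B/\beta_0)^2}\qquad(0\le\beta\le B).$$
So $\sigma(\beta)\ge c\,\sigma(0)^2$ on this interval, with a new constant $c$. Integrating twice proves (10).

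Finally, (A.1) at $\beta=0$ gives $G(0)\le C\sqrt{\sigma(0)}$. For $b<\beta_0$, (A.3) gives $G(b)\le G(0)(1-b/\beta_0)^{-2}$. Inserting this into (A.2) and (5), we obtain
$$-\varphi(\beta)\le\frac{\beta^2G(0)}{2\kappa(1-\beta/\beta_0)},$$
which proves (12). ∎

## Appendix B. Finite-size bounds for quantum spins

### B.1. Comparison with classical spins

Inequalities (10)–(12) can be transferred from class C. Let $M=\mathbb{CP}^{q-1}$, and let $\pi(x)$ be the rank-one projector associated with $x\in M$. On $M^N$ define the lower and upper symbols
$$V^-(x)=\mathrm{tr}\Big[V\bigotimes_i\pi(x_i)\Big],\qquad V^+(x)=\mathrm{tr}\Big[V\bigotimes_i\big((q+1)\pi(x_i)-1\big)\Big].$$
On one site, $\langle\pi\rangle_0=1/q$, and traceless matrices $a,b$ satisfy
$$\langle\mathrm{tr}(a\pi)\,\mathrm{tr}(b\pi)\rangle_0=\frac{\mathrm{tr}(ab)}{q(q+1)}.$$
Expanding $V$ in a product basis shows that $V=q^N\langle V^+\bigotimes_i\pi(x_i)\rangle_0$. It also shows that
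$$\langle V^\pm\rangle_0=0,\qquad\langle(V^\pm)^2\rangle_0=\sum_{|X|\le k}(q+1)^{\pm|X|}\langle V_X^2\rangle_0.$$
Thus the infinite-temperature variances of $V^\pm$ and $V$ agree within a factor $(q+1)^k$.

Each symbol of $h_X$ depends on at most $k$ spins and has Hessian bounded by $C(q,k)\|h_X\|$. For a tangent vector $w=(w_i)$, therefore,
$$|\mathrm{Hess}\,V^\pm(w,w)|\le C(q,k)\sum_X\|h_X\|\sum_{i\in X}|w_i|^2\le C(q,k)\,g\,|w|^2.$$
So $V^\pm$ belong to class C. The Berezin–Lieb inequalities [16] state that
$$\langle e^{-\beta V^-}\rangle_0\le q^{-N}\mathrm{tr}\,e^{-\beta V}\le\langle e^{-\beta V^+}\rangle_0.$$
Hence (10) follows from appendix A applied to $V^-$, and (11) and (12) follow from appendix A applied to $V^+$.

It remains to prove (9). For this we use commutators with spectrally filtered one-site operators, and the Laplacian built from them. Ji and Wang [4] use this method for finite-range lattices. Two changes are needed here. Spatial decay is replaced by bounds on sums over all sites. Their lower bound in terms of squared coupling constants, which is subextensive for mean-field models, is replaced by a lower bound in terms of the entropy.

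### B.2. Growth of commutators

Let $\mathcal U_i$ be the set of the $q^2$ clock-and-shift unitaries on site $i$, so that $E_iO=q^{-2}\sum_{u\in\mathcal U_i}uOu^\dagger$. From now on, $\sum_u$ stands for $q^{-2}\sum_i\sum_{u\in\mathcal U_i}$, which has total weight $N$. Put
$$\delta_i(O)=\max_{u\in\mathcal U_i}\|[O,u]\|.$$
This seminorm satisfies
$$\delta_i(O^\dagger)=\delta_i(O),\qquad\delta_i(OP)\le\delta_i(O)\|P\|+\|O\|\delta_i(P),\qquad\|O-E_iO\|\le\delta_i(O).$$
Since $h_X$ commutes with $\prod_{j\in X}E_jO$, telescoping gives
$$\|[h_X,O]\|\le2\|h_X\|\sum_{j\in X}\delta_j(O).$$

We use the Lieb–Robinson argument [17]. Write $O(t)=e^{itV}Oe^{-itV}$ and $V_{(i)}=\sum_{X\ni i}h_X$. For $u\in\mathcal U_i$,
$$\frac d{dt}[O(t),u]=i\big[V-V_{(i)},[O(t),u]\big]+i\big[[V_{(i)},O(t)],u\big].$$
The first term generates a norm-preserving evolution. For $t\ge0$ it follows that
$$\delta_i(O(t))\le\delta_i(O)+\int_0^t\sum_jT_{ij}\,\delta_j(O(t'))\,dt',\qquad T_{ij}=4\sum_{X\ni i,j}\|h_X\|.$$
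Iterating, and treating negative times in the same way, we find
$$\delta_i(O(t))\le\sum_j(e^{|t|T})_{ij}\,\delta_j(O). \tag{B.1}$$
The matrix $T$ is symmetric with nonnegative entries, and its row sums are at most $\Lambda=4kg$. The row and column sums of $e^{|t|T}$ are therefore at most $e^{\Lambda|t|}$.

Decompose $u=\sum_\omega u_\omega$ with $[V,u_\omega]=\omega u_\omega$. For $f(\omega)=\int\hat f(t)e^{i\omega t}dt$, define
$$u[f]=\sum_\omega f(\omega)u_\omega=\int\hat f(t)u(t)\,dt,\qquad\|f\|_*=\int|\hat f(t)|e^{\Lambda|t|}dt.$$
Then
$$\|u[f]\|\le\|f\|_*,\qquad\sum_u\delta_j(u[f])\le2\|f\|_*,\qquad\|[u[f],O]\|\le\|f\|_*\max_j\delta_j(O). \tag{B.2}$$
The second bound follows from (B.1), since for $u\in\mathcal U_i$ we have $\delta_i(u)\le2$ and $\delta_j(u)=0$ for $j\ne i$. The third follows from (B.1) and $\|[u(t),O]\|=\|[u,O(-t)]\|$.

### B.3. A lower bound on the variance

Fix $0\le\beta\le B$, and choose
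$$f(\omega)=[\cosh(\omega/\Lambda)]^{-r},\qquad r=\lfloor B\Lambda/2\rfloor+1.$$
The four functions $f$, $\omega f$ and $fe^{\pm\beta\omega/2}$ are holomorphic for $|\mathrm{Im}\,\omega|<\pi\Lambda/2$. On the strip $|\mathrm{Im}\,\omega|\le3\Lambda/2$ they decay exponentially, uniformly in $\beta\le B$. Shifting the contour shows that their Fourier transforms are $O(e^{-3\Lambda|t|/2})$. Their norms $\|\cdot\|_*$ are thus bounded by a constant $C_0$ that depends only on $B$ and $\Lambda$.

Let $\rho$ be the Gibbs state, and introduce the scalar product
$$(O,P)=\mathrm{tr}(\rho^{1/2}O^\dagger\rho^{1/2}P).$$
Hölder's inequality gives $(O,O)\le\|O\|^2$. Since $V$ commutes with $\rho$, the squared norm of $V-\langle V\rangle_\beta$ is $N\sigma_N(\beta)$. Put
$$Q_u=u[f],\qquad Q_u^\pm=\rho^{\mp1/2}Q_u\rho^{\pm1/2}=u[fe^{\pm\beta\omega/2}],\qquad Y_u=[Q_u,V]=-u[\omega f],$$
and
$$A=\sum_u\big((Q_u^-)^\dagger Y_u-Y_u(Q_u^+)^\dagger\big),\qquad G=\frac1N\sum_u(Y_u,Y_u).$$
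By cyclicity of the trace, every operator $O$ satisfies
$$(A,O)=\sum_u(Y_u,[Q_u,O]). \tag{B.3}$$

Taking $O=V-\langle V\rangle_\beta$ in (B.3) gives
$$N^2G^2\le(A,A)\,N\sigma_N(\beta).$$
Next, the product rule for $\delta_j$ and the first two bounds in (B.2) give $\delta_j(A)\le8C_0^2$ for every $j$. The third bound then gives $\|[Q_u,A]\|\le8C_0^3$. Taking $O=A$ in (B.3) and using the Cauchy–Schwarz inequality, we obtain
$$(A,A)\le8C_0^3N\sqrt G.$$
Combining the last two displays,
$$\sigma_N(\beta)\ge\frac{G^{3/2}}{8C_0^3}. \tag{B.4}$$

### B.4. Comparison with the entropy

We have $\mathrm{tr}(\rho u_\omega^\dagger u_{\omega'})=0$ for $\omega\ne\omega'$. The weights
$$\mu(\omega)=\frac1N\sum_u\mathrm{tr}(\rho\,u_\omega^\dagger u_\omega)$$
therefore define a probability measure. Using $\rho^{1/2}u_\omega=e^{-\beta\omega/2}u_\omega\rho^{1/2}$ and $\cosh x\le e^{|x|}$, we find
$$G=\int\omega^2f(\omega)^2e^{-\beta\omega/2}\,d\mu\ge\int\omega^2e^{-\gamma|\omega|}\,d\mu,\qquad\gamma=\frac{2r}\Lambda+\frac B2. \tag{B.5}$$

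Let $S$ be the von Neumann entropy. By strong subadditivity [18], the entropy of site $i$ conditioned on all other sites is at most its entropy conditioned on the sites $j<i$. Summing over $i$ gives
$$ND_N=N\ln q-S(\rho)\le\sum_i\big[S(E_i\rho)-S(\rho)\big].$$
The Gibbs variational principle bounds the $i$th summand by $\beta\,\mathrm{tr}[V(E_i\rho-\rho)]$. Hence
$$D_N\le\frac\beta N\sum_u\mathrm{tr}\big(\rho\,u^\dagger[V,u]\big)=\beta\int\omega\,d\mu\le B\Big(\int\omega^2\,d\mu\Big)^{1/2}. \tag{B.6}$$

It remains to control large frequencies. After $j$ commutators with $V$, each term arising from $u$ acts on at most $k(j+1)$ sites. By (3), the $n$-fold commutator therefore has norm at most $(2kg)^nn!=(\Lambda/2)^nn!$. Summing the series gives
$$\|e^{\pm V/\Lambda}u\,e^{\mp V/\Lambda}\|\le2,\qquad\text{and so}\qquad\int e^{\pm2\omega/\Lambda}\,d\mu\le4.$$
Since $x^2\le e^x$ for $x\ge0$, it follows that $\int\omega^2e^{|\omega|/\Lambda}\,d\mu\le8\Lambda^2$.

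With $\theta=(1+\gamma\Lambda)^{-1}$, Hölder's inequality and (B.5) give
$$\int\omega^2\,d\mu\le\Big(\int\omega^2e^{-\gamma|\omega|}\,d\mu\Big)^{\theta}\Big(\int\omega^2e^{|\omega|/\Lambda}\,d\mu\Big)^{1-\theta}\le G^\theta(8\Lambda^2)^{1-\theta}.$$
Together with (B.4) and (B.6), this proves (9) with $p=3/\theta\le9+18kgB$. ∎
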